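\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem*{comparison}{Comparison to the literature}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\len}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Finitely many minimal geodesics]{Polynomial growth allows finitely many\\ minimal geodesics}
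\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed manifold of dimension at least~$3$ with virtually nilpotent fundamental group carries a Riemannian metric with only finitely many minimal geodesics. For nilpotent groups, the number of closed ones can be made equal to the first Betti number, with all others asymptotic to these. This proves a conjecture of Ammann and L\"oh for such groups. In the virtually nilpotent case we determine the number that has to replace the Betti number. Exponential growth is known to force uncountably many minimal geodesics. Hence, among the fundamental groups that are not of intermediate growth, finiteness characterizes the virtually nilpotent ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Guiding question}

Let $M$ be a closed connected Riemannian manifold. A geodesic $\R\to M$ is \emph{minimal} if its lifts to the universal covering are isometric embeddings. Geodesics that differ by a reparametrization, possibly reversing the direction, are counted once. Ammann and L\"oh~\cite{AL} ask how many minimal geodesics are unavoidable. We consider the following form of this problem.

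\begin{question}
Which closed manifolds carry a Riemannian metric with only finitely many minimal geodesics?
\end{question}

Bangert~\cite{Ba} found at least $b_1(M)$ minimal geodesics for every metric, and Ammann and L\"oh raised this to a bound that is quadratic in~$b_1(M)$. Surfaces with infinite fundamental group always have infinitely many~\cite{Mo,He}.

In the other direction, the Hedlund metrics on the torus~$T^n$, $n\ge3$, have just $n$ closed minimal geodesics, but these are connected by infinitely many further ones~\cite{He,Ba}. For every nilpotent fundamental group, Ammann~\cite{Am} constructed metrics whose minimal geodesics have only $b_1$ asymptotic directions in homology. Convergence to closed geodesics was obtained under a combinatorial hypothesis, bounded minimal generation, which had been verified for abelian groups and a few others, such as Heisenberg groups~\cite{Am0,Am}.

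Two problems are posed in~\cite[Section~1.5]{AL}. The first asks whether the number of minimal geodesics can ever be finite when $b_1\geq2$; a positive answer is expected there for~$T^3$. The second is the conjecture that, whenever $\pi_1(M)$ is virtually nilpotent, some metric has $b_1(M)$ minimal geodesics to which all others are asymptotic. We solve both problems with one construction.

\subsection{A finiteness theorem}

The statement involves two numbers.

\begin{definition}\label{def:numbers}
\leavevmode
\begin{enumerate}[(a)]
\item A geodesic~$\sigma$ is \emph{asymptotic} to a closed geodesic~$\tau$ in the future (or past) if $\dot\sigma(t)$ approaches the set of unit vectors tangent to~$\tau$ as $t\to\infty$ (or $t\to-\infty$). Let $\mu(M,g)$ be the least size of a finite family of closed minimal geodesics such that every minimal geodesic is asymptotic to one member in the future and to one member in the past. If there is no such family, then $\mu(M,g):=\infty$.
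\item Let $G$ be a finitely generated group with a nilpotent normal subgroup~$N$ of finite index. Then $d(G)$ is the least number of elements of $H_1(N;\R)$ whose orbits under conjugation by~$G$ span this vector space.
\end{enumerate}
\end{definition}

A finitely generated nilpotent group has the same real homology as its subgroups of finite index. So $d(G)$ does not depend on~$N$, and $d(G)=b_1(G)$ if $G$ is nilpotent.

In~\cite{AL} the members of the family in~(a) are not required to be closed, although they are closed in the examples given there. The requirement makes upper bounds stronger. Some such condition is needed for lower bounds, because one geodesic can accumulate on several closed ones.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension at least~$3$ whose fundamental group~$G$ is virtually nilpotent. Then $M$ carries a smooth Riemannian metric with the following properties:
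\begin{enumerate}[(1)]
\item There are only finitely many minimal geodesics.
\item Exactly $d(G)$ of them are closed, and every minimal geodesic is asymptotic to a closed one both in the future and in the past.
\end{enumerate}
Moreover, $\mu(M,g)\ge d(G)$ for every Riemannian metric~$g$ on~$M$.
\end{theorem}

Here is an outline of the proof. As in Hedlund's examples, we make finitely many closed geodesics very short. To each of them we attach finitely many homoclinic orbits, whose lengths are tuned exactly. Some of these orbits represent elements of the commutator subgroup. Running through one of them takes no longer than staying on the closed geodesic, so a path that follows the closed geodesic for a long time can change its homotopy class by a commutator at arbitrarily small cost. Working along a central series, we deduce that every minimal geodesic minimizes length even in an abelian covering. This step removes the need for bounded minimal generation.

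The other homoclinic orbits supply homology classes at the price of their stable norm, up to a bounded error. They allow us to shorten every geodesic that visits a closed geodesic for a long but finite time. Only finitely many homotopy types remain, and after a generic perturbation each of them contains at most one minimal geodesic.

Combining the theorem with known results gives a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $M$ be a closed connected manifold of dimension at least~$3$, and assume that $\pi_1(M)$ is not of intermediate growth. Then the following are equivalent:
\begin{enumerate}[(1)]
\item The group $\pi_1(M)$ is virtually nilpotent.
\item Some metric on~$M$ has finitely many minimal geodesics.
\item Some metric on~$M$ has fewer than $2^{\aleph_0}$ minimal geodesics.
\item Some metric~$g$ on~$M$ satisfies $\mu(M,g)<\infty$.
\end{enumerate}
\end{corollary}

The growth assumption holds for linear groups~\cite{Ti,Mi,Wo}, for elementary amenable groups~\cite{Ch}, and for the groups of closed $3$-manifolds. To our knowledge, no finitely presented group is known to violate it.

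\subsection{A refinement}

We can also prescribe the stable norm. Choose a nilpotent normal subgroup $N\subset G$ of finite index that consists of orientation-preserving loops, and let $M'\to M$ be the corresponding covering. The group~$G$ acts on $H_1(M';\R)$.

\begin{theorem}[refinement of Theorem~\ref{thm:main}]\label{thm:refined}
Let $M$ and $G$ be as in Theorem~\ref{thm:main}, with $G$ infinite. Let $B\subset H_1(M';\R)$ be a centrally symmetric $G$-invariant polytope with non-empty interior whose vertices have rational directions. Let $k$ be the number of $G$-orbits of antipodal pairs of vertices of~$B$. Then there is a metric on~$M$ such that:
\begin{enumerate}[(1)]
\item The unit ball of the stable norm of~$M'$ is~$B$.
\item Every minimal geodesic of~$M'$ is $\R$-homologically minimal.
\item Exactly $k$ minimal geodesics of~$M$ are closed, and every minimal geodesic is asymptotic to one of these in each direction.
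\item There are only finitely many minimal geodesics on~$M$.
\end{enumerate}
\end{theorem}

\subsection{Discussion of sharpness}

Theorem~\ref{thm:main} fails for the $2$-torus, so the assumption on the dimension is needed. The number $d(G)$ is optimal. It can exceed $b_1(M)$ when $G$ is not nilpotent (Example~\ref{ex:flat}), and then the conjecture of~\cite{AL} holds only in the corrected form $\min_g\mu(M,g)=d(G)$. We do not optimize the number of non-closed minimal geodesics.

\subsection{Open problems}

We have not been able to remove the growth assumption from Corollary~\ref{cor:dichotomy}.

\begin{openquestion}
If a closed Riemannian manifold has finitely many minimal geodesics, must its fundamental group be virtually nilpotent?
\end{openquestion}

A counterexample would provide a finitely presented group of intermediate growth.

\subsection*{Organisation of this paper}
Section~\ref{sec:prelim} fixes the notation and treats recurrent geodesics. Section~\ref{sec:model} studies the local model for the closed geodesics, and Section~\ref{sec:construction} builds a family of metrics from it. Section~\ref{sec:structure} describes the minimal geodesics of these metrics. In Section~\ref{sec:generic} we select a member of the family. The proofs are assembled in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

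\section{Minimal geodesics, coverings, and homology}\label{sec:prelim}

\subsection{Conventions}

Geodesics have unit speed, paths are piecewise smooth, and $\len$ denotes length. A geodesic is \emph{minimizing in} a covering if its lifts to that covering are isometric embeddings.

The \emph{forward limit set} of a geodesic~$\sigma$ is the set of accumulation points of $\dot\sigma(t)$ as $t\to\infty$. It is compact, connected, and invariant under the geodesic flow. We regard it as a set of geodesics; these are minimal if $\sigma$ is. A geodesic is \emph{recurrent} if it belongs to its own forward limit set. By Birkhoff's recurrence theorem, every forward limit set contains a recurrent geodesic.

\subsection{Modifications and their errors}

\begin{setup}\label{setup:group}
Let $M$, $G$, $N$, and $M'$ be as in Theorem~\ref{thm:refined}, and put $n:=\dim M$. Let $H:=H_1(M';\R)$, and let $h\colon N\to H$ be the Hurewicz map. Define
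\[
N_1:=N,\qquad N_2:=\ker h,\qquad N_{j+1}:=[N_j,N]\quad(j\ge2).
\]
These groups are finitely generated, normal in~$G$, and trivial for large~$j$. The quotient $N_j/N_{j+1}$ is central in $N/N_{j+1}$. We write $M_j:=\widetilde M/N_j$. A geodesic $\R\to M'$ is \emph{$\R$-homologically minimal} if it is minimizing in~$M_2$.
\end{setup}

A \emph{modification} of a geodesic~$\sigma$ in~$M'$ replaces finitely many disjoint segments of~$\sigma$ by paths with the same endpoints. Its \emph{cost} is the increase in length, which may be negative. Each new path, followed by the reversed old segment, is a loop. The modification has \emph{level~$j$} if all these loops lie in~$N_j$. By centrality they then have well-defined classes in $N_j/N_{j+1}$, and the product of these classes is the \emph{error}. At level~$1$ we view the error as an element of~$H$ and write it additively.

If the error is trivial, the modification does not move the endpoints of a long lifted segment in~$M_{j+1}$. We will use this in the following form:
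\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{If $\sigma$ is minimizing in~$M_{j+1}$, then every modification of level~$j$ with trivial error has non-negative cost.}
\end{equation}

\subsection{Recurrent geodesics}

\begin{proposition}\label{prop:recurrent}
For every Riemannian metric on~$M'$, each recurrent minimal geodesic is $\R$-homologically minimal.
\end{proposition}

\begin{proof}
Let $\sigma$ be recurrent and minimal. Since $M_j=\widetilde M$ for large~$j$, it suffices to show, for $j\geq2$, that $\sigma$ is minimizing in~$M_j$ if it is minimizing in~$M_{j+1}$.

Suppose not. Then some segment of~$\sigma$ has a replacement of level~$j$ with cost $-2\delta<0$; let $z$ be its error. By recurrence, $\sigma$ has infinitely many disjoint segments that are as close to this one as we like. Adding two short paths to the replacement gives a replacement for each of them, with cost at most~$-\delta$ and with the same error~$z$.

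Some power $z^p$, $p\geq1$, is represented by a product of commutators $[u,u']$ with $u\in N_{j-1}$ and $u'\in N$. For $j=2$ this holds because $N_2/[N,N]$ is finite, and for $j>2$ we may take $p=1$. These commutators are central modulo~$N_{j+1}$, so $[u^q,u'^{\,q}]\equiv[u,u']^{q^2}$ for $q\in\N$. Thus we can produce the error $z^{-pq^2}$ by inserting a loop of length $O(q)$ at~$\sigma(0)$. Together with $pq^2$ of the above replacements, this is a modification with trivial error and cost at most $O(q)-\delta pq^2$. For large~$q$ this contradicts~\eqref{eq:principle}.
\end{proof}

\begin{comparison}
Distortion of the commutator subgroup also underlies Ammann's results on the directions of minimal geodesics~\cite{Am}. We only need the recurrent case, where the argument is short.
\end{comparison}

\section{A model for the closed geodesics}\label{sec:model}

\subsection{The model metric}

Let $\ell>0$. On $\R/\Z\times\{y\in\R^{n-1}\mid |y|\le2\}$ we use coordinates $(\theta,y)$ and put $r:=|y|$. Define
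\[
\varphi(r):=\eps_0e^{-1/r},\qquad \rho(r):=\int_0^r\varphi,\qquad f(r):=\frac{\ell}{\sqrt{1-\varphi(r)^2}}\,,
\]
with $\varphi(0):=0$. We take $\eps_0\in(0,1/2)$ so small that
\begin{equation}\label{eq:small}
f(1)-\ell<2\rho(1).
\end{equation}
This is possible since the left side is $O(\eps_0^2)$ and the right side is linear in~$\eps_0$. For $r>0$ we have $\rho<r\varphi$, because $\varphi$ is increasing, and $\rho\le r^2\varphi$, because $(r^2\varphi)'\geq\varphi$.

The \emph{model metric} is the smooth metric
\[
f(r)^2\,d\theta^2+|dy|^2 .
\]
Its \emph{core} is $C:=\{r\le1\}$, and its \emph{axis} is the closed geodesic $\tau(t):=(t/\ell,0)$ of length~$\ell$. Along a geodesic, $\ddot y$ is a non-negative multiple of~$y$. Hence $r^2$ is convex and $y\wedge\dot y$ is constant. The quantity $f^2\dot\theta$ is constant as well.

For a path~$c$ we set
\[
\cJ(c):=\len(c)-\ell\int_cd\theta .
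\]
Since $(\ell/f)^2+\varphi^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\dot c|\geq\ell\,|\dot\theta|+\varphi\,|\dot y|,\qquad\text{hence}\qquad \cJ(c)\geq\int\varphi\,|\dot y|\,dt .
\end{equation}
Equality holds along the \emph{spirals}, by which we mean the unit speed curves with $\dot\theta=\ell/f^2$ on which $y$ moves radially with speed $\varphi(r)>0$. Inward spirals converge to~$\tau$ as $t\to\infty$, and outward spirals converge to~$\tau$ as $t\to-\infty$.

To join two points $p,p'\in C$, we may follow an inward spiral until it is very close to~$\tau$, run along~$\tau$ to adjust~$\theta$, and leave on an outward spiral. Therefore
\begin{equation}\label{eq:broken}
\inf\{\cJ(c)\mid c\text{ a path in $C$ from $p$ to $p'$}\}\le\rho(r(p))+\rho(r(p')).
\end{equation}

\subsection{A calibration}

Let $e$ be the first standard basis vector of $\R^{n-1}$, and define the smooth closed $1$-form
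\begin{equation}\label{eq:omega}
\omega:=\ell\,d\theta+d\bigl(\rho(r)\,y_1/r\bigr).
\end{equation}
For $r>0$ its norm is given by
\[
|\omega|^2=1-\Bigl(\varphi^2-\frac{\rho^2}{r^2}\Bigr)\Bigl(1-\frac{y_1^2}{r^2}\Bigr).
\]
So $|\omega|\le1$, with equality exactly on the annulus $\{y\in\R e\}$. The dual vector field of~$\omega$ is tangent to this annulus. Its integral curves there are the axis, the inward spirals with $y_1<0$, and the outward spirals with $y_1>0$.

\subsection{Passages through the core}

The next lemma is the reason for choosing a function~$\varphi$ that vanishes to infinite order.

\begin{lemma}[passages are short]\label{lem:passage}
There is a constant~$T_0$ with the following property. If a geodesic segment in~$C$ has both endpoints on~$\partial C$ and minimizes~$\cJ$ among all paths in~$C$ with these endpoints, then its length is at most~$T_0$.
\end{lemma}

\begin{proof}
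Assume that $\sigma_\nu\colon[0,T_\nu]\to C$ are such segments with $T_\nu\to\infty$. After passing to a subsequence, $\sigma_\nu$ converges to a geodesic $\sigma_-\colon[0,\infty)\to C$, and $\sigma_\nu(T_\nu+\cdot\,)$ converges to a geodesic $\sigma_+\colon(-\infty,0]\to C$.

By~\eqref{eq:broken}, the non-negative function $1-\ell\dot\theta$ is integrable along~$\sigma_-$. It therefore tends to~$0$ along a sequence of times, and along this sequence $y\to0$ and $\dot y\to0$. The conserved quantities of~$\sigma_-$ are thus $f^2\dot\theta=\ell$ and $y\wedge\dot y=0$. It follows that $\sigma_-$ is an inward spiral. In the same way, $\sigma_+$ is an outward spiral. Let $\alpha\in[0,\pi]$ be the angle between the rays in $\R^{n-1}$ on which these two spirals move.

\emph{Case 1: $\alpha=0$.} The minimum of~$r$ on~$\sigma_\nu$ tends to~$0$, so~\eqref{eq:CS} gives $\cJ(\sigma_\nu)\geq2\rho(1)-o(1)$. On the other hand, the $y$-coordinates of the two endpoints have the same limit. We can join the endpoints inside~$\partial C$ by less than one positive turn in~$\theta$, followed by a path of length~$o(1)$. This competitor has $\cJ\le f(1)-\ell+o(1)$, which contradicts~\eqref{eq:small}.

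\emph{Case 2: $\alpha>0$.} Fix $0<r_1<\alpha/(2\pi)$. By convexity of~$r^2$, the part of~$\sigma_\nu$ in $\{r\le r_1\}$ is a segment~$c$. For large~$\nu$, its endpoints have $y$-coordinates $r_1e_-$ and $r_1e_+$, where $e_\pm$ are unit vectors at an angle of at least~$\alpha/2$. As $c$ also minimizes~$\cJ$, we have $\cJ(c)\le2\rho(r_1)$ by~\eqref{eq:broken}.

On the unit sphere consider the $C^1$-function
\[
\psi:=-\cos\min\Bigl\{\pi,\ \frac{2\pi}{\alpha}\angle(\,\cdot\,,e_-)\Bigr\}.
\]
It satisfies $\psi(e_\pm)=\pm1$ and $|d\psi|\le(2\pi/\alpha)\sqrt{1-\psi^2}$. The function $U(y):=\rho(r)\psi(y/r)$ is~$C^1$ with $dU(0)=0$. For $0<r\le r_1$, the bound $\rho\le r^2\varphi$ gives
\[
|dU|^2\le\varphi^2\Bigl(\psi^2+\Bigl(\frac{2\pi r}{\alpha}\Bigr)^2(1-\psi^2)\Bigr)\le\varphi^2,
\]
and the last inequality is strict unless $\psi=\pm1$. By~\eqref{eq:CS} we have $1-\ell\dot\theta\geq dU(\dot y)$ along~$c$. The integral of the right side is $2\rho(r_1)\geq\cJ(c)$, so equality holds everywhere.

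At a point with $r=0$, equality would make~$c$ tangent to the axis, which is impossible. Hence $r>0$ along~$c$, and equality forces $\psi=\pm1$ throughout. But $\psi$ passes continuously from $-1$ to~$1$ along~$c$, a contradiction.
\end{proof}

\section{Construction of the metrics}\label{sec:construction}

\subsection{Setup for the construction}

\begin{setup}\label{setup:polytope}
In Setup~\ref{setup:group}, let $B$ and~$k$ be as in Theorem~\ref{thm:refined}. Let $\|\cdot\|$ be the norm with unit ball~$B$, and let $\Xi\subset H^1(M';\R)$ be the finite set of vertices of the dual polytope. Thus $\|u\|=\max_{\xi\in\Xi}\xi(u)$.

Choose one vertex from each orbit of antipodal pairs, and choose $x_1,\dots,x_k\in N$ such that the classes $v_i:=h(x_i)$ are positive multiples of these vertices. Put
\[
\ell_i:=\|v_i\|,\qquad \cV:=\{\pm\gamma\cdot v_i\mid\gamma\in G,\ 1\le i\le k\}.
\]
The set~$\cV$ is finite. Let $\Lambda\subset h(N)$ be the subgroup that it generates. Finally, fix a finite set $A=A^{-1}\subset N$ that contains a generating set of~$N_j$ for each $j\geq2$ and satisfies $h(A)\setminus\{0\}=\cV$.
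\end{setup}

\begin{lemma}[rounding]\label{lem:rounding}
\leavevmode
\begin{enumerate}[(1)]
\item There is a finite set $F\subset h(N)$ such that each $u\in h(N)$ can be written as $u=u_0+\sum_{v\in\cV}q_vv$ with $u_0\in F$, integers $q_v\geq0$, and $\sum q_v\|v\|\le\|u\|$.
\item There is a constant~$C_1$ such that each $u\in\Lambda$ is a sum of elements of~$\cV$ whose norms add up to at most $\|u\|+C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad (1):} Since $B$ is the convex hull of the points $v/\|v\|$, we have $u=\sum t_vv$ with real $t_v\geq0$ and $\sum t_v\|v\|=\|u\|$. Take $q_v:=\lfloor t_v\rfloor$. The remainder lies in a bounded subset of the lattice~$h(N)$.

\emph{Ad (2):} Here the remainder lies in the finite set $F\cap\Lambda$, and each element of this set is a sum of elements of $\cV=-\cV$.
\end{proof}

\subsection{Cores and handles}

Represent $x_1,\dots,x_k$ by disjoint embedded circles $\tau_1,\dots,\tau_k$ in~$M$. They preserve the orientation, so their normal bundles are trivial. We identify disjoint tubular neighbourhoods of the~$\tau_i$ with the models of Section~\ref{sec:model} for $\ell=\ell_i$. The cores are denoted by~$C_i^\circ$; they are closed sets. For each~$i$ we identify $\pi_1(M,\tau_i(0))$ with~$G$ in such a way that $\tau_i$ represents~$x_i$.

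For each~$i$ and each $a\in A$, choose an outward and an inward spiral that are integral curves of the dual field of~\eqref{eq:omega}, with different spirals for different~$a$. Let $\kappa_{i,a}$ be an arc from the point where the first spiral leaves~$C_i^\circ$ to the point where the second one enters~$C_i^\circ$. It is to prolong both spirals for a short while and to meet the cores only at its endpoints. Two paths in~$C_i^\circ$, fixed in advance, close it up to a loop~$\lambda_{i,a}$ based at~$\tau_i(0)$.

Since $n\geq3$, general position allows us to make the arcs embedded and pairwise disjoint, and to prescribe the homotopy classes of the loops. We prescribe
\[
[\lambda_{i,a}]=a\,x_i^m ,
\]
where $m$ is a large integer. Let $\sigma_{i,a}$ be the two-sided infinite curve made of the outward spiral, the arc~$\kappa_{i,a}$, and the inward spiral.

Put $K_i:=C_i^\circ\cup\bigcup_a\kappa_{i,a}$ and $K:=\bigcup_iK_i$. Let $W_i$ be disjoint thin compact regular neighbourhoods of the~$K_i$ with smooth boundaries. Then $W_i$ is a solid torus with one $1$-handle for each $a\in A$, and $\partial W_i$ is connected. Attach disjoint exterior collars $\partial W_i\times[0,1]$, and denote the enlarged sets by~$W_i^+$.

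The group $\pi_1(W_i^+)$ is generated by $\tau_i$ and the~$\lambda_{i,a}$, and these represent elements of~$N$. So the components of the preimage of~$W_i^+$ in~$M'$ are copies of~$W_i^+$. In such a copy, the lifts of $\tau_i$ and~$\lambda_{i,a}$ represent the conjugates of $x_i$ and~$ax_i^m$ by one common element $\gamma\in G$. In particular, every loop in the copy has its homology class in~$\Lambda$. We call the lifts of the~$\tau_i$ to~$M'$, with either orientation, the \emph{axes}. Every $v\in\cV$ is the class of an axis.

\subsection{Closed forms}

Near~$C_i^\circ$ we have the form~$\omega$ from~\eqref{eq:omega}. We extend it over each handle as the differential of a function that has positive derivative along~$\kappa_{i,a}$ and that, in the middle part of the handle, depends only on the coordinate along the arc. The total increase of this function can be prescribed, subject to a lower bound that does not depend on~$m$. For large~$m$ we may therefore arrange that
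\begin{equation}\label{eq:period}
\int_{\lambda_{i,a}}\omega=m\ell_i+\|h(a)\|
\end{equation}
and that the increase across the middle part exceeds $\|h(a)\|+1$. Then there is a smooth function $b_{i,a}\geq0$, supported in the middle part, such that
\[
d(b_{i,a}\,\omega)=0,\qquad\int_{\kappa_{i,a}}b_{i,a}\,\omega=1,\qquad\|h(a)\|\,b_{i,a}\le1 .
\]

\begin{lemma}\label{lem:forms}
Each $\xi\in\Xi$ is represented by a closed form~$\omega_\xi$ on~$M'$ that, on every lift of a set~$W_i$, equals $\omega$ times a function with values in $[-1,1]$. On the core of that lift, the function is the constant $\xi(v)/\|v\|$, where $v$ is the class of the lift of~$\tau_i$.
\end{lemma}

\begin{proof}
Consider a lift of~$W_i$ with conjugating element~$\gamma$. Put
\[
t:=\xi(\gamma\cdot v_i)/\ell_i,\qquad t_a:=\xi(\gamma\cdot h(a)).
\]
The norm is $G$-invariant, so $|t|\le1$ and $|t_a|\le\|h(a)\|$. The form
\[
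\Bigl(t+\sum_{a\in A}\bigl(t_a-t\,\|h(a)\|\bigr)b_{i,a}\Bigr)\,\omega
\]
is closed. By~\eqref{eq:period}, its periods on the lifts of $\tau_i$ and~$\lambda_{i,a}$ are $t\ell_i$ and $mt\ell_i+t_a$, which are the periods of~$\xi$. On the handle of~$a$ the coefficient is $t(1-\|h(a)\|b_{i,a})+t_ab_{i,a}\in[-1,1]$, and elsewhere it is~$t$.

Near each lift, this form differs from a fixed closed representative of~$\xi$ by an exact form. Cutting off the primitives gives~$\omega_\xi$.
\end{proof}

\subsection{A family of metrics}

We proceed in four steps.

First, choose a metric~$g'$ on~$M$ that is the model metric near the cores and makes each~$\kappa_{i,a}$ orthogonal to $\ker\omega$. Choose a positive function~$q$ with $q=1$ near the cores, $q=|\omega|_{g'}^2$ on the arcs, and $q\geq|\omega|_{g'}^2$ on the sets~$W_i$. Both exist by partitions of unity, as the conditions are convex and hold in the model. For $g_0:=qg'$ we have $|\omega|\le1$ on the~$W_i$, and $\omega$ is dual to the unit tangent vector along every~$\sigma_{i,a}$.

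Second, let $\chi\colon M\to[0,1]$ be a smooth function whose zero set is exactly~$K$. Let $g_1:=(1+R_0\chi)^2g_0$, with $R_0>0$ so large that all~$\omega_\xi$ have norm at most~$1/2$ outside the interiors of the lifts of the~$W_i$.

Third, let $C_0$ be an upper bound for the intrinsic diameters of the hypersurfaces~$\partial W_i^+$ with respect to~$4g_1$. Put
\begin{equation}\label{eq:D}
D:=2C_0+C_1+1 .
\end{equation}
Let $s$ be the collar coordinate and let $g_2:=g_1+\zeta(s)^2ds^2$, where $\zeta\geq0$ is supported in $(0,1)$ and $\int\zeta=D$.

Finally, for $w$ in the open set $\cU:=\{w\in C^\infty(M)\mid0<w<1\}$, define
\[
g_w:=(1+\chi w)^2g_2 .
\]

We call a geodesic $\sigma\colon\R\to M'$ \emph{$\xi$-calibrated} if $\omega_\xi(\dot\sigma)\equiv1$.

\begin{proposition}\label{prop:properties}
For every $w\in\cU$, the metric~$g_w$ has the following properties.
\begin{enumerate}[(1)]
\item It is the model metric on each core. Along the curves~$\sigma_{i,a}$, length is given by integrating~$\omega$.
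\item We have $|\omega_\xi|\le1$ on~$M'$, and $|\omega_\xi|\le1/2$ outside the lifts of the~$W_i$.
\item Every $\xi$-calibrated geodesic is an axis or, up to orientation, a lift of some~$\sigma_{i,a}$.
\item Every path from~$\partial W_i^+$ to~$W_i$ has length at least~$D$. Any two points of~$\partial W_i^+$ are joined in~$\partial W_i^+$ by a path of length at most~$C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $g_0\le g_1\le g_2\le g_w$, with equality on~$K$, and $g_w\le4g_1$ on~$\partial W_i^+$. This gives (1), (2), and~(4).

\emph{Ad (3):} Off the preimage of~$K$ we have $|\omega_\xi|<1$. By Lemma~\ref{lem:forms}, a calibrated geodesic therefore projects to an integral curve of the dual field of~$\pm\omega$ that stays in $K\cap\{|\omega|=1\}$. Inside a core, such a curve is the axis or a spiral. A spiral crosses the boundary of the core transversally, and it can continue in~$K$ only along one of the arcs.
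\end{proof}

\begin{comparison}
Short closed geodesics surrounded by expensive regions go back to Hedlund~\cite{He}; see~\cite{Ba,Am0} for general versions. Homoclinic minimal geodesics in Hedlund type situations were studied by Bolotin and Rabinowitz~\cite{BR}. On the annulus $\{y\in\R e\}$ our model imitates a closed minimal geodesic of a $2$-torus, which calibrated geodesics approach from one side and leave on the other. The additional ingredient here is the exact condition~\eqref{eq:period}, in particular for elements with $h(a)=0$.
\end{comparison}

\section{Ruling out minimal geodesics}\label{sec:structure}

In this section we fix $w\in\cU$ and work on~$M'$ with the lift of~$g_w$.

\subsection{The defect}

For a geodesic~$\sigma$, an interval~$I$, and $\xi\in\Xi$, the \emph{defect} is
\[
\Delta_\xi(\sigma,I):=\int_I\bigl(1-\omega_\xi(\dot\sigma)\bigr)\,dt .
\]
The integrand is non-negative by Proposition~\ref{prop:properties}\,(2).

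\begin{lemma}\label{lem:defect}
There is a constant~$C_2$ such that every $\R$-homologically minimal geodesic~$\sigma$ satisfies $\Delta_\xi(\sigma,\R)\le C_2$ for some $\xi\in\Xi$. All geodesics in the forward limit set of~$\sigma$ are then $\xi$-calibrated.
\end{lemma}

\begin{proof}
Fix $p_0\in M'$. By Lemma~\ref{lem:rounding}\,(1), each $u\in h(N)$ is represented by a loop at~$p_0$ of length at most $\|u\|+C$, with $C$ independent of~$u$. Indeed, for each $v\in\cV$ we visit an axis of class~$v$ once and run around it $q_v$ times.

Close up $\sigma|_{[-t,t]}$ to a loop at~$p_0$ by two paths of length at most $\diam M'$, and let $u$ be the class of this loop. Homological minimality gives
\[
2t\le\|u\|+C+2\diam M'\le\max_{\xi\in\Xi}\int_{-t}^t\omega_\xi(\dot\sigma)\,dt'+C+4\diam M'.
\]
So $\Delta_\xi(\sigma,[-t,t])\le C_2:=C+4\diam M'$ for some~$\xi$. One~$\xi$ works for arbitrarily large~$t$, which proves the first claim. The second follows because the defect on $[t,\infty)$ tends to~$0$.
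\end{proof}

\begin{corollary}\label{cor:axis}
The forward limit set of every minimal geodesic contains an axis.
\end{corollary}

\begin{proof}
The limit set contains a recurrent minimal geodesic. This geodesic is $\R$-homologically minimal by Proposition~\ref{prop:recurrent}. It lies in its own limit set, so it is calibrated by Lemma~\ref{lem:defect}. The curves~$\sigma_{i,a}$ are not recurrent in either direction, so Proposition~\ref{prop:properties}\,(3) shows that it is an axis.
\end{proof}

\subsection{Inserting homoclinic orbits}

\begin{lemma}[insertion]\label{lem:insertion}
Let $\sigma$ be a geodesic whose forward limit set contains an axis~$\tau$ of class~$v$, and let $\eps>0$. Then $\sigma$ has the following modifications, each of which can be placed after any given time.
\begin{enumerate}[(1)]
\item For $j\geq2$ and $z\in N_j/N_{j+1}$, one of level~$j$ with error~$z$ and cost at most~$\eps$.
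\item For $u\in\Lambda$, one of level~$1$ with error~$u$ and cost at most $\|u\|+C_1+\eps$.
\item For $q\in\Z$, one of level~$1$ with error~$qv$ and cost at most $q\|v\|+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every~$T$, the geodesic~$\sigma$ has arbitrarily late segments that are arbitrarily close to $\tau|_{[0,T]}$. Thus any replacement of a segment of~$\tau$ can be transferred to~$\sigma$. The resulting loop stays in the same free homotopy class, and the cost changes as little as we like. Adding or deleting turns of~$\tau$ proves~(3).

Suppose that $\tau$ is a lift of~$\tau_i$, with conjugating element~$\gamma$, and let $a\in A$. Cut~$\sigma_{i,a}$ at a very early and a very late point with $\theta=0$, and join both ends radially to~$\tau_i(0)$. This gives a loop of class $x_i^p\,(ax_i^m)\,x_i^{p'}$ with $p,p'\geq0$. By Proposition~\ref{prop:properties}\,(1), its length is arbitrarily close to its $\omega$-period. By~\eqref{eq:period}, this period is
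\[
(p+m+p')\,\ell_i+\|h(a)\| .
\]
Replace $p+m+p'$ turns of~$\tau$ by the lift of this loop. The cost is arbitrarily close to $\|h(a)\|$, and the loop of the replacement is conjugate in~$N$ to $\gamma a\gamma^{-1}$. If $\tau$ has the opposite orientation, we reverse the loop that belongs to~$a^{-1}$ and obtain the same conclusion.

\emph{Ad (1):} The set $\gamma(A\cap N_j)\gamma^{-1}$ is symmetric and generates~$N_j$, and $h$ vanishes on it. Write~$z$ as a product of its elements and insert these at disjoint places.

\emph{Ad (2):} We have $h(\gamma A\gamma^{-1})\supset\cV$. Apply Lemma~\ref{lem:rounding}\,(2) and insert the summands at disjoint places.
\end{proof}

\begin{proposition}\label{prop:homological}
Every minimal geodesic of~$M'$ is $\R$-homologically minimal.
\end{proposition}

\begin{proof}
Let $\sigma$ be minimal. Suppose that, for some $j\geq2$, it is minimizing in~$M_{j+1}$ but not in~$M_j$. Then it has a modification of level~$j$ with cost $-\delta<0$ and some error~$z$. By Corollary~\ref{cor:axis} and Lemma~\ref{lem:insertion}\,(1), a later modification has error~$z^{-1}$ and cost at most~$\delta/2$. Together they contradict~\eqref{eq:principle}. The claim follows by descending induction on~$j$.
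\end{proof}

\subsection{The shape of a minimal geodesic}

\begin{lemma}[no excursions]\label{lem:excursion}
Let $\sigma$ be a minimal geodesic, and let $W\subset W^+$ be lifts of $W_i\subset W_i^+$. If $\sigma(t_0)\in W$, then $\sigma$ stays in~$W^+$ for all $t\geq t_0$ or for all $t\le t_0$.
\end{lemma}

\begin{proof}
Otherwise there are $s<t_0<t$ with $\sigma(s),\sigma(t)\in\partial W^+$ and $\sigma([s,t])\subset W^+$. Replace this segment by a path in~$\partial W^+$ of length at most~$C_0$. The error~$u$ of the replacement lies in~$\Lambda$.

The segment crosses the collar twice. So it spends time at least~$2D$ in the region where $|\omega_\xi|\le1/2$, and the integral of each $\pm\omega_\xi$ over it is at most $t-s-D$. Hence
\[
\|u\|\le t-s-D+C_0 .
\]
Use Corollary~\ref{cor:axis} and Lemma~\ref{lem:insertion}\,(2) to insert the error~$-u$ later, with $\eps=1/2$. By~\eqref{eq:D}, the total cost is at most
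\[
C_0-(t-s)+\|u\|+C_1+\tfrac12\le2C_0+C_1+\tfrac12-D<0 .
\]
This contradicts Proposition~\ref{prop:homological}.
\end{proof}

\begin{proposition}\label{prop:shape}
There is a constant $T(w)$ with the following property. For every minimal geodesic~$\sigma$ that is not an axis, there are times $t_-\le t_+\le t_-+T(w)$ such that each of $\sigma((-\infty,t_-])$ and $\sigma([t_+,\infty))$ lies in a core. In both directions, $\sigma$ is asymptotic to the axis of the respective core.
\end{proposition}

\begin{proof}
Let $T_0$ be the largest of the constants that Lemma~\ref{lem:passage} provides for $\ell_1,\dots,\ell_k$. We first show that every bounded maximal interval~$I$ during which $\sigma$ lies in a core has length at most~$T_0$.

Let $W^+$ be the lift that contains this core. By Lemma~\ref{lem:excursion}, and after reversing~$\sigma$ if necessary, $\sigma$ stays in~$W^+$ in the future. By Corollary~\ref{cor:axis}, its forward limit set contains an axis~$\tau$, which must be the axis of this core. The model metric is invariant under $\theta\mapsto-\theta$, so we may assume that $\theta$ increases along~$\tau$. Let $v$ be the class of~$\tau$.

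Let $c$ be any path in the core with the same endpoints as~$\sigma|_I$. Replacing $\sigma|_I$ by~$c$ has error~$qv$, where $q=\int_cd\theta-\int_{\sigma|_I}d\theta\in\Z$. We cancel this error by Lemma~\ref{lem:insertion}\,(3). Proposition~\ref{prop:homological} then gives
\[
0\le\len(c)-\len(\sigma|_I)-q\|v\|=\cJ(c)-\cJ(\sigma|_I).
\]
So Lemma~\ref{lem:passage} applies to~$\sigma|_I$, and $|I|\le T_0$.

Next, there are $T_1,\delta>0$ such that, for all $\xi\in\Xi$, every geodesic segment of length~$T_1$ and defect less than~$\delta$ has a subsegment of length $T_0+1$ in a core. Otherwise a limit of counterexamples, with $T_1\to\infty$ and $\delta\to0$, would be a calibrated geodesic that never spends time $T_0+1$ in the interior of a core. This is excluded by Proposition~\ref{prop:properties}\,(3).

The geodesic~$\sigma$ does not lie entirely in a core. If it did, the bounded convex function~$r^2$ would be constant, and Corollary~\ref{cor:axis} would force it to vanish. Remove from~$\R$ the unbounded maximal intervals during which $\sigma$ lies in a core, and let $I'$ be the remaining non-empty interval. Choose~$\xi$ as in Lemma~\ref{lem:defect}. By the two preceding steps, every subinterval of~$I'$ of length~$T_1$ has defect at least~$\delta$. Therefore
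\[
|I'|\le(C_2/\delta+1)\,T_1=:T(w),
\]
and we let $t_\pm$ be the endpoints of~$I'$.

Finally, the forward limit set of~$\sigma$ is connected and consists of calibrated geodesics that lie in one core. So it is a single axis. The same holds in the past.
\end{proof}

\section{Uniqueness of connecting geodesics}\label{sec:generic}

We adapt Ma\~n\'e's convexity argument for the generic uniqueness of minimizing measures~\cite{Ma}.

\begin{proposition}\label{prop:generic}
For a residual set of $w\in\cU$, the metric~$g_w$ has finitely many minimal geodesics.
\end{proposition}

\begin{proof}
We work in~$\widetilde M$. Let $ds$ denote arclength for~$g_2$, so that the $g_w$-length of a path~$c$ is
\[
\len_w(c)=\int_cds+\int_c\chi w\,ds .
\]
For each oriented lift of an axis, fix a unit speed parametrization; this is independent of~$w$. For two such lifts $\alpha,\beta$ and $R\in\N$, define
\[
E(w)=E_{\alpha,\beta,R}(w):=\inf\bigl(\len_w(c)-S-T\bigr).
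\]
The infimum ranges over all $S,T\in\R$ and all paths~$c$ from $\alpha(-S)$ to $\beta(T)$ with $\int_c\chi\,ds\le R$. If $E$ is finite at one point of~$\cU$, then it is finite everywhere, concave, and $R$-Lipschitz for the supremum norm. We only consider triples $(\alpha,\beta,R)$ for which this is the case.

For $w'\in C^\infty(M)$, the difference between the two one-sided derivatives of~$E$ at~$w$ in the direction~$w'$ is
\[
\inf_{t>0}\frac{2E(w)-E(w+tw')-E(w-tw')}{t}\geq0 ,
\]
where $t$ is restricted by $w\pm tw'\in\cU$. This is an upper semicontinuous function of~$w$. On each line in the direction~$w'$ it vanishes outside a countable set. Its zero set is therefore a dense~$G_\delta$ in~$\cU$. By Baire's theorem, there is a residual set of~$w$ at which each of the countably many functions $E_{\alpha,\beta,R}$ is differentiable in all directions from a fixed countable $C^0$-dense subset of~$C^\infty(M)$. Fix such a~$w$.

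Let $\sigma$ be a lift of a minimal geodesic other than the~$\tau_i$. By Proposition~\ref{prop:shape}, it is asymptotic to some~$\alpha$ in the past and to some~$\beta$ in the future, and $\int_\sigma\chi\,ds$ is finite. Choose~$R$ at least as large as this integral. For large~$t$, extend $\sigma|_{[-t,t]}$ radially inside the cores to a path~$c_t$ from $\alpha(-S_t)$ to $\beta(T_t)$. The added pieces have length~$o(1)$, and $S_t,T_t\to\infty$.

By~\eqref{eq:CS}, the numbers $\len_w(c_t)-S_t-T_t$ are bounded below. Any competitor~$c$ can be prolonged along $\alpha$ and~$\beta$ to the endpoints of~$c_t$, for large~$t$, without changing its value. Since $\sigma$ is minimizing, it follows that $E(w)$ is finite and that $(c_t)$ is a minimizing family. Hence
\[
E(w+tw')\le E(w)+t\int_\sigma\chi w'\,ds
\]
for small~$t$ of either sign. For the chosen directions~$w'$, the integral $\int_\sigma\chi w'\,ds$ is thus the derivative of~$E$. Consequently, any two minimal geodesics with the same pair $(\alpha,\beta)$ induce the same measure $\chi\,ds$ on~$M$.

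This measure has no atoms and is carried by a compact segment of each of the two geodesics. Two geodesic segments without a common arc meet in finitely many points. So, if the measure is non-zero, the two geodesics share an arc in~$M$ and agree up to reparametrization. If the measure is zero, then the geodesic lies in~$K$. As it is not contained in a core, it runs along one of the finitely many arcs~$\kappa_{i,a}$ and is determined by it.

By Proposition~\ref{prop:shape}, the cores of $\alpha$ and~$\beta$ are at distance at most~$T(w)$. Modulo~$G$ there are only finitely many such pairs, which completes the proof.
\end{proof}

\section{Proofs of the results from the introduction}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:refined}}

Take $g_w$ with $w$ as in Proposition~\ref{prop:generic}. That proposition gives~(4), and Proposition~\ref{prop:homological} gives~(2).

A loop in~$M'$ of class~$u$ has length at least $\max_\xi\xi(u)=\|u\|$, and each $v\in\cV$ is represented by an axis of length~$\|v\|$. So the stable norm is at least $\|\cdot\|$, and the two norms agree at the vertices of~$B$. This proves~(1).

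An axis of class~$v$ is $\xi$-calibrated for any $\xi\in\Xi$ with $\xi(v)=\|v\|$, by Lemma~\ref{lem:forms}. Hence $\tau_1,\dots,\tau_k$ are minimal. By Proposition~\ref{prop:shape}, every other minimal geodesic is asymptotic to them in both directions, and in particular is not closed. This proves~(3). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $G$ is finite, then $d(G)=0$ and there are no minimal geodesics. So let $G$ be infinite, and put $d:=d(G)$.

Choose $d$ elements of~$H$ whose $G$-orbits span~$H$. Spanning is an open condition, so we may take them to be rational. Let $B$ be the convex hull of their orbits and the negatives of these. The number~$k$ of orbits of antipodal pairs of vertices is at most~$d$. It is also at least~$d$, since the vertices span~$H$. Theorem~\ref{thm:refined} now provides the required metric.

For the lower bound, let $g$ be any metric with $\mu:=\mu(M,g)<\infty$, and let $\gamma_1,\dots,\gamma_\mu$ be a family as in Definition~\ref{def:numbers}. We use the following result of Bangert~\cite[Theorem~4.4]{Ba}; see also~\cite[Section~8.1]{AL}. For every exposed point~$u$ of the stable norm unit ball of~$M'$, there is a minimal geodesic~$\sigma$ in~$M'$ with
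\[
\lim_{t\to\infty}\frac1t\int_{\sigma|_{[0,t]}}\eta=\langle[\eta],u\rangle\qquad\text{for all closed $1$-forms }\eta .
\]
This geodesic is asymptotic to a closed lift of some~$\gamma_i$, so $u$ is a multiple of the class of that lift. The classes of the closed lifts of a fixed~$\gamma_i$ form one $G$-orbit, and the exposed points span~$H$. Therefore $\mu\geq d$. \qed

\subsection{Proof of Corollary~\ref{cor:dichotomy}}

By Theorem~\ref{thm:main}, (1) implies the other three statements.

Assume that (1) fails. By Gromov's theorem~\cite{Gr} and the growth assumption, $\pi_1(M)$ has exponential growth. So every metric on~$M$ has positive volume entropy. The topological entropy of the geodesic flow on the compact invariant set of minimal geodesics is at least the volume entropy~\cite[Theorem~9.6.7]{KH}. By the variational principle, this set carries an ergodic measure of positive entropy, and such a measure gives no mass to any single orbit.

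Its support thus meets a local transversal in a non-empty perfect set. Each orbit meets the transversal at most countably often, so there are $2^{\aleph_0}$ minimal geodesics. Moreover, almost every orbit is recurrent and not closed, and such an orbit is not asymptotic to a closed geodesic. Hence (2), (3), and~(4) all fail. \qed

\section{Examples}\label{sec:examples}

\begin{example}[nilmanifolds]
Every compact nilmanifold of dimension at least~$3$, of any nilpotency class, has a metric with finitely many minimal geodesics, of which exactly $b_1$ are closed. For the $3$-dimensional Heisenberg manifold with generators $x,y$ and central element $z=[x,y]$, we can take $B$ to be a square and $A=\{x^{\pm1},y^{\pm1},z^{\pm1}\}$.

This case illustrates the role of the handles for~$z^{\pm1}$. Paths with the itineraries $\cdots xx\,y\,x^q\,yy\cdots$ for different~$q$ cannot be told apart by their homology or by the number of changes of direction, but their homotopy classes differ by powers of~$z$. In our metric a path can make a single change from $x$ to~$y$ and collect the missing power of~$z$ far away, at almost no cost.
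\end{example}

\begin{example}[flat $3$-manifolds]\label{ex:flat}
For the orientable flat $3$-manifold with holonomy of order~$2$, the group acts on $H=\R^3$ through $\operatorname{diag}(1,-1,-1)$. Here $b_1=1$ and $d(G)=2$, so no metric has $\mu=b_1$. For the Hantzsche--Wendt manifold, $H$ is the sum of the three non-trivial characters of $(\Z/2)^2$. Here $b_1=0$ and $d(G)=1$. This manifold is covered by~$T^3$, and yet it has a metric with finitely many minimal geodesics, only one of which is closed.
\end{example}

\begin{example}[all closed $3$-manifolds]
The fundamental group of a closed $3$-manifold is virtually solvable or contains a non-abelian free group~\cite{AFW}. So it is not of intermediate growth~\cite{Mi,Wo}, and Corollary~\ref{cor:dichotomy} applies without further assumptions. A closed connected $3$-manifold carries a metric with finitely many minimal geodesics if and only if its fundamental group is virtually nilpotent. On all other closed connected $3$-manifolds, every metric has $2^{\aleph_0}$ minimal geodesics.
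\end{example}

\end{document}
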